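\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{condC}{Condition (C)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\epsilon}

\title{A short proof of the existence of calibrated regime switching\\
local volatility models, for every volatility range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calibrating a local and stochastic volatility model to all European call
prices leads to an SDE whose diffusion coefficient contains a conditional
expectation given the spot. Jourdain and Zhou solved this SDE when the
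stochastic volatility factor switches between finitely many values, under
an algebraic restriction on these values and regularity assumptions on the
Dupire volatility. We give a short proof of their theorem, which needs
neither the restriction nor the regularity. We approximate the model by
calibrated pure jump processes. Integration by parts shows that, in the
limit, each regime diffuses at least as fast as the SDE requires. Since
calibration fixes the total amount of diffusion, equality holds in every
regime. The same proof yields continuous fake Brownian motions.
\end{abstract}

\noindent\textbf{Keywords}: local and stochastic volatility, calibration,
McKean--Vlasov SDEs, compensated compactness, fake Brownian motion.

\section{Introduction}

The one-dimensional marginals of a martingale do not determine its law. For
instance, there are martingales other than Brownian motion whose law at
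each time $t$ is $\mathcal N(0,t)$. They are called \emph{fake} Brownian
motions, and continuous ones were built by Albin \cite{Albin} and
Oleszkiewicz \cite{Ole}.

In finance this freedom is useful. European call prices fix the marginals
of the asset, and Dupire \cite{Dupire} found a diffusion, with local
volatility $\sigma_{Dup}$, that has these marginals. Local and stochastic
volatility (LSV) models aim at the same marginals with richer dynamics.
Given a volatility factor $f(Y_t)$, Gy\"ongy's theorem \cite{Gyongy}
suggests the equation
\begin{equation}\label{eq:S}
dS_t=rS_t\,dt+\frac{f(Y_t)}{\sqrt{\E[f^2(Y_t)\mid S_t]}}\,
\sigma_{Dup}(t,S_t)S_t\,dW_t ,
\end{equation}
which underlies the particle method of Guyon and Henry-Labord\`ere
\cite{GHL}. It is hard to solve because conditional expectations are not
continuous under weak convergence. Abergel and Tachet \cite{AT} obtained a
perturbative result in short time, and Lacker, Shkolnikov and Zhang
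\cite{LSZ} constructed stationary solutions of a related equation. Djete
\cite{Djete} and Mustapha \cite{Mustapha} treated modified equations, in
which a positive constant is added to the densities in the quotient that
defines the conditional expectation.

The closest work is that of Jourdain and Zhou \cite{JZ}, on the regime
switching local volatility (RSLV) model. There $Y$ takes $d$ values and
jumps at rates depending on the spot. They prove that \eqref{eq:S} has a
calibrated weak solution under a condition on the values of $f^2$, called
(C) and recalled in Appendix~\ref{app}. This condition is a real
restriction: by their criterion for $d=3$, it fails for the values
$1,10,100$. Their proof solves the Fokker--Planck system through three
nested approximations, with gradient estimates coming from (C) and
Aronson-type bounds for the Dupire diffusion. It then recovers a process by
extending Figalli's superposition principle \cite{Figalli} to regime
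switching. We know of no other proof of their theorem.

The proof given here uses one approximation and no gradient estimate, and it
constructs the process directly. It has three steps.
\begin{enumerate}
\item We replace the diffusion by small jumps. The Fokker--Planck system
becomes a Lipschitz ODE, and the associated jump process has the same
marginals as the one with a single regime.
\item One integration by parts formula gives an $L^2$ bound on the
densities. It also lets us pass to the limit in the product of the density
of a regime and its density of variance.
\item Expanding a square then shows that the limiting diffusion coefficient
of each regime is at least the harmonic mean of the approximating ones. This
harmonic mean is exactly the coefficient required by \eqref{eq:S}, because
the conditional expectation stands in the \emph{denominator}. Summed over
the regimes, the inequalities give the calibration identity. So they are all
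equalities, and the convergence is strong.
\end{enumerate}

Several ingredients are borrowed. That the sum of the densities solves a
closed linear equation is central in \cite{JZ}. Calibrated pure jump models
were constructed by Alfonsi, Labart and Lelong \cite{ALL} and by Larsson and
Long \cite{LL}. The $L^2$ bound is a version of the duality estimate of
Pierre and Schmitt \cite{PS}, which is used for cross-diffusion systems in
\cite{DLM}. The limit of products is an instance of the div--curl lemma of
Murat and Tartar \cite{Murat,Tartar}, recently applied to a different
cross-diffusion system by Elbar \cite{Elbar}. The harmonic mean bound is
classical in homogenization \cite{JKO}. We prove all of these in the form we
need. What we believe to be new is the observation that calibration forces
equality in the harmonic mean bound.

Section~\ref{sec:main} states the results and Section~\ref{sec:proofs}
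proves the main theorem. Appendix~\ref{app}, which that proof does not use,
recovers under (C) the Sobolev regularity of the densities obtained in
\cite{JZ}. We do not address uniqueness.

\subsection*{Notation}
\begin{itemize}
\item For $d\ge1$, $\Y=\{1,\dots,d\}$. Given $f:\Y\to(0,\infty)$, we set
$\lambda_i=f^2(i)$, and $\lambda_{min}$, $\lambda_{max}$ are the extreme
values of the $\lambda_i$.
\item For $\rho\in\R_+^d\setminus\{0\}$,
\[
\Theta_i(\rho)=\lambda_i\rho_i\,\frac{\sum_j\rho_j}{\sum_j\lambda_j\rho_j},
\qquad i\in\Y,
\]
and $\Theta(0)=0$. Thus $\sum_i\Theta_i(\rho)=\sum_i\rho_i$ and
$\frac{\lambda_{min}}{\lambda_{max}}\rho_i\le\Theta_i(\rho)\le
\frac{\lambda_{max}}{\lambda_{min}}\rho_i$. The differential of $\Theta$ is
continuous and homogeneous of degree $0$ away from the origin, so $\Theta$
is Lipschitz on $\R_+^d$.
\item $Q_T=(0,T)\times\R$. The symbol $\iint$ denotes integration in
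$dx\,dt$, over $(0,\infty)\times\R$ unless a domain is given, and
$L^2_{loc}=L^2_{loc}((0,\infty)\times\R)$.
\item Constants $c,C>0$ may depend on the data, on $T$ and on test
functions, but not on the approximation parameter.
\end{itemize}

\section{Calibrated RSLV models and fake Brownian motions}\label{sec:main}

Let $r\in\R$, $\beta\in\{0,1\}$, and let $\mu$ be any probability measure on
$\R\times\Y$. Let $\sigma:\R_+\times\R\to[\underline\sigma,\overline\sigma]$
be Borel, with $0<\underline\sigma\le\overline\sigma<\infty$. For $i\ne j$
let $q_{ij}:\R_+\times\R\to\R_+$ be bounded and Borel, and put
$q_{ii}=-\sum_{j\ne i}q_{ij}$. We consider
\begin{equation}\label{eq:X}
dX_t=\Big(r-\frac\beta2\,\frac{f^2(Y_t)\,\sigma^2(t,X_t)}
{\E[f^2(Y_t)\mid X_t]}\Big)dt
+\frac{f(Y_t)\,\sigma(t,X_t)}{\sqrt{\E[f^2(Y_t)\mid X_t]}}\,dW_t,
\qquad (X_0,Y_0)\sim\mu,
\end{equation}
where $Y$ jumps from $i$ to $j$ at rate $q_{ij}(t,X_t)$. For $\beta=1$ and
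$\sigma(t,x)=\sigma_{Dup}(t,e^x)$, this is \eqref{eq:S} written for
$X=\log S$. The case $\beta=0$ serves for fake Brownian motions. With a
single regime, \eqref{eq:X} reduces to the Dupire SDE
\begin{equation}\label{eq:D}
dX^D_t=\Big(r-\frac\beta2\sigma^2(t,X_t^D)\Big)dt+\sigma(t,X^D_t)\,dW_t,
\qquad X_0^D\sim\mu(\cdot\times\Y).
\end{equation}

\begin{defn}
A weak solution to \eqref{eq:X} is a filtered probability space with a
Brownian motion $W$ and an adapted process $(X,Y)$, with $X$ continuous and
$Y$ c\`adl\`ag, such that:
\begin{itemize}
\item $1_{\{Y_t=j\}}-\int_0^tq_{Y_sj}(s,X_s)\,ds$ is a martingale for each
$j\in\Y$;
\item \eqref{eq:X} holds with the conditional expectation read as
$\ell(t,X_t)$, where $\ell:\R_+\times\R\to[\lambda_{min},\lambda_{max}]$ is
Borel and $\ell(t,X_t)=\E[f^2(Y_t)\mid X_t]$ a.s.\ for a.e.\ $t$.
\end{itemize}
In particular, $W$ is independent of $(X_0,Y_0)$.
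\end{defn}

\begin{thm}\label{thm:main}
There exist a weak solution $(X,Y)$ to \eqref{eq:X} and a weak solution
$X^D$ to \eqref{eq:D} such that $X_t$ and $X^D_t$ have the same law for
every $t\ge0$. Moreover, $\P(X_t\in dx,Y_t=i)=p_i(t,x)\,dx$ for a.e.\ $t$,
where $p_i\in L^2(Q_T)$ for all $T$ and, in the sense of distributions,
\begin{equation}\label{eq:FP}
\partial_tp_i=\tfrac12(\partial^2_{xx}+\beta\partial_x)
\big(\sigma^2\Theta_i(p)\big)-r\partial_xp_i+\sum_jq_{ji}p_j,\qquad i\in\Y .
\end{equation}
\end{thm}

The main theorem of Jourdain and Zhou \cite[Theorem 4.4]{JZ} is the
existence, on $[0,T]$ and for $\beta=1$, of a weak solution to \eqref{eq:X}
with the marginals of the solution to \eqref{eq:D}. Besides the bounds above
and (C), they assume that $\sigma$ is Lipschitz in $x$ and H\"older in $t$,
uniformly. Their theorem follows from Theorem~\ref{thm:main}: extend
$\sigma$ by $\sigma(T,\cdot)$ after time $T$, and note that \eqref{eq:D} has
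a unique solution in law when $\sigma$ is Lipschitz in $x$.

For $r=\beta=0$ and $\sigma\equiv1$, we recover, without (C), the fake
Brownian motions of \cite[Sections 2 and 5.3]{JZ}.

\begin{prop}
Let $r=\beta=0$, $\sigma\equiv1$ and $X_0=0$. If $f(Y_0)$ is not a.s.\
constant, the process $X$ given by Theorem~\ref{thm:main} is a continuous
fake Brownian motion.
\end{prop}

\begin{proof}
The diffusion coefficient is bounded, so $X$ is a continuous martingale, and
$X_t\sim\mathcal N(0,t)$. If $X$ is a Brownian motion, then
$\langle X\rangle_t=t$. Hence $X=W$ and $f^2(Y_t)=\ell(t,W_t)$ a.s.\ for
a.e.\ $t$. Letting $t\downarrow0$ along such times, we see that $f^2(Y_0)$
is a.s.\ a function of $W$. It is also independent of $W$, so it is
constant.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofs}

Replacing $X_t$ by $X_t-rt$ and evaluating the coefficients at $(t,x+rt)$,
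we may assume $r=0$. We write
\[
\kappa=\sigma^2/2,\qquad A=\partial^2_{xx}-\beta\partial_x,\qquad
A^*=\partial^2_{xx}+\beta\partial_x .
\]

\subsection{A calibrated pure jump model}

For $\e\in(0,1]$, let $\gamma=(\e^{-1}+\beta^2/4)^{1/2}$ and
$k_\e(z)=(2\e\gamma)^{-1}e^{-\beta z/2-\gamma|z|}$. Then
\begin{equation}\label{eq:k}
k_\e-\e A^*k_\e=\delta_0,\qquad
0<k_\e(z)\le\frac1{2\sqrt\e}\,e^{-|z|/(2\sqrt\e)} .
\end{equation}
Hence $k_\e$ is a probability density with mean $-\beta\e$, whose second and
fourth moments are $O(\e)$ and $O(\e^2)$. For $\phi\in C_c^\infty(\R)$,
\eqref{eq:k} also gives
\begin{equation}\label{eq:Ae}
A_\e\phi(x):=\frac1\e\int\big(\phi(x+z)-\phi(x)\big)k_\e(z)\,dz
=\int A\phi(x+z)\,k_\e(z)\,dz\ \xrightarrow[\e\to0]{}\ A\phi(x)
\end{equation}
uniformly in $x$. We approximate \eqref{eq:FP} by
\begin{equation}\label{eq:ODE}
\partial_tp_i^\e=\frac{k_\e*m_i^\e-m_i^\e}{\e}+g_i^\e,\qquad
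p_i^\e(0)=k_\e*\mu(\cdot\times\{i\}),
\end{equation}
where $m_i^\e=\kappa\,\Theta_i(p^\e)$ and $g_i^\e=\sum_jq_{ji}p_j^\e$. We
set $u^\e=\sum_ip_i^\e$ and $\ell^\e=\sum_i\lambda_ip_i^\e/u^\e$, with
$\ell^\e=\lambda_{min}$ where $u^\e=0$. Then
\begin{equation}\label{eq:alg}
\lambda_{min}\le\ell^\e\le\lambda_{max},\qquad
\ell^\e m_i^\e=\kappa\lambda_ip_i^\e,\qquad \sum_im_i^\e=\kappa u^\e .
\end{equation}

\begin{lem}\label{lem:ode}
System \eqref{eq:ODE} has a unique nonnegative solution that is locally
Lipschitz from $\R_+$ to $(L^1\cap L^2)(\R)^d$. There is a Markov jump
process $Z^\e=(X^\e,Y^\e)$ with generator
\[
\cL^\e\phi(t,x,i)=\frac{\kappa\lambda_i}{\ell^\e}(t,x)\,A_\e\phi(x,i)
+\sum_jq_{ij}(t,x)\phi(x,j)
\]
such that $\P(X^\e_t\in dx,Y^\e_t=i)=p_i^\e(t,x)\,dx$ for all $t$ and $i$.
\end{lem}

\begin{proof}
Write \eqref{eq:ODE} as $\partial_tp=\Psi(t,p)$. On the closed cone of
nonnegative elements of $(L^1\cap L^2)^d$, the map $\Psi(t,\cdot)$ is
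Lipschitz uniformly in $t$, and $\Psi(t,p)+Lp\ge0$ for some $L=L(\e)$.
Picard iteration in this cone therefore gives a unique solution of
\[
p(t)=e^{-Lt}p(0)+\int_0^te^{-L(t-s)}\big(\Psi(s,p(s))+Lp(s)\big)\,ds .
\]
Fix a Borel version of $\ell^\e$. The generator $\cL^\e$ has bounded jump
rates, so it defines a jump process, which we start from $p^\e(0)$. Its
marginals solve the linear forward equation of $\cL^\e$, and so does $p^\e$,
by \eqref{eq:alg}. They coincide by Gronwall's lemma in total variation.
\end{proof}

Summing \eqref{eq:ODE} over $i$ gives
\begin{equation}\label{eq:u}
\partial_tu^\e=\frac{k_\e*(\kappa u^\e)-\kappa u^\e}{\e},\qquad
u^\e(0)=k_\e*\mu(\cdot\times\Y),
\end{equation}
which is \eqref{eq:ODE} for a single regime. In this sense the jump model is
exactly calibrated. Finally, by \eqref{eq:k}, the function
$w_i^\e=k_\e*m_i^\e$ belongs to $L^2(0,T;H^2(\R))$ and
\begin{equation}\label{eq:w}
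\partial_tp_i^\e=A^*w_i^\e+g_i^\e,\qquad
m_i^\e=w_i^\e-\e\,(\partial_tp_i^\e-g_i^\e).
\end{equation}
The same relations hold with $u^\e$, $\kappa u^\e$, $k_\e*(\kappa u^\e)$,
$0$ in place of $p_i^\e$, $m_i^\e$, $w_i^\e$, $g_i^\e$.

\subsection{An integration by parts formula and the $L^2$ bound}

Let $K=(1+\partial_x)^{-1}$, that is,
$K\psi(x)=\int_{-\infty}^xe^{y-x}\psi(y)\,dy$. This operator is a
contraction of $L^2(\R)$ and maps it into $H^1(\R)$. It maps probability
densities to probability densities bounded by $1$.

\begin{lem}\label{lem:id}
Let $p,\partial_tp,g\in L^2(Q_T)$ and $w\in L^2(0,T;H^2(\R))$ satisfy
$\partial_tp=A^*w+g$. Set $F=Kp$ and $h=\beta w+(1-\beta)Kw+Kg$. Then
\begin{equation}\label{eq:id}
pw=\partial_x(Fw)-\tfrac12\partial_t(F^2)+Fh .
\end{equation}
\end{lem}

\begin{proof}
Since $A^*=(1+\partial_x)(\partial_x+\beta-1)+(1-\beta)$, applying $K$ to
the equation gives $\partial_tF=\partial_xw-w+h$. Multiply by $F$ and use
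$\partial_xF+F=p$.
\end{proof}

\begin{lem}\label{lem:L2}
For all $T>0$ and $\e\in(0,1]$,
$\iint_{Q_T}\kappa\,(u^\e)^2\le1+T\|\kappa\|_\infty$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:id} with $p=u^\e$, $w=k_\e*(\kappa u^\e)$ and $g=0$.
As $u^\e(t)$ is a probability density, we have $0\le F\le1$, $\int F\,dx=1$,
$h\ge0$ and $\int h\,dx\le\|\kappa\|_\infty$. Integrating \eqref{eq:id} over
$Q_T$ gives $\iint_{Q_T}u^\e w\le\frac12+T\|\kappa\|_\infty$. Since
$\kappa u^\e=w-\e\partial_tu^\e$,
\[
\iint_{Q_T}\kappa\,(u^\e)^2\le\frac12+T\|\kappa\|_\infty
+\frac\e2\int u^\e(0,x)^2dx ,
\]
and the last integral is at most $\|k_\e\|_\infty\le1/(2\sqrt\e)$.
\end{proof}

The functions $p_i^\e$, $m_i^\e$ and $g_i^\e$ are dominated by $Cu^\e$. So
they are bounded in $L^2(Q_T)$ uniformly in $\e$, and so is $w_i^\e$.

\subsection{Weak limits}

The process $X^\e$ is the sum of $X_0^\e$, a drift with rate at most $C$,
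and a martingale whose predictable bracket has rate at most $C$. The process
$Y^\e$ jumps at rate at most $C$, and the law of $Z_0^\e$ tends to $\mu$. By
Doob's inequality, the variables $\sup_{t\le T}|X^\e_t|$ are tight. For
stopping times $\tau\le\tau'\le\tau+\delta$ with $\delta\le1$, we have
$\E|Z^\e_{\tau'}-Z^\e_\tau|^2\le C\delta$. These two facts are the
hypotheses of Aldous' criterion \cite[Theorem VI.4.5]{JS}, so the $Z^\e$ are
tight in the Skorokhod space as $\e\to0$.

By Skorokhod's representation theorem, there is a sequence $\e_n\to0$ such
that copies $Z^n$ of $Z^{\e_n}$ converge a.s.\ to a process $Z=(X,Y)$, with
$Z_0\sim\mu$. From now on the superscript $n$ stands for $\e_n$. Every jump
of $Z$ is a limit of jumps of $Z^n$ at nearby times. Since
$\E\sum_{t\le T}|\Delta X_t^n|^4\le C\e_n$, the process $X$ is continuous.
Since $Y^n$ jumps in $(t-\delta,t+\delta)$ with probability at most
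$C\delta$, the process $Y$ has no fixed time of discontinuity. Hence
\begin{equation}\label{eq:as}
Z^n_t\to Z_t\quad\text{a.s., for every }t\ge0 .
\end{equation}

After a further extraction, $p_i^n\rightharpoonup p_i$ and
$m_i^n\rightharpoonup m_i$ weakly in every $L^2(Q_T)$, and
$\ell^n\rightharpoonup\ell$ weakly-$*$ in $L^\infty$, where $\ell$ is Borel
with values in $[\lambda_{min},\lambda_{max}]$. We set $u=\sum_ip_i$. Since
$k_{\e_n}$ is an approximate identity, $w_i^n\rightharpoonup m_i$ as well.

By \eqref{eq:as}, $\P(X_t\in dx,Y_t=i)=p_i(t,x)\,dx$ for a.e.\ $t$. For such
$t$ the law of $X_t$ has no atom, so for every $x$,
\[
Kp_i^n(t,x)=\E\big[e^{X^n_t-x}1_{\{X^n_t\le x,\,Y^n_t=i\}}\big]
\to Kp_i(t,x).
\]
These functions are bounded by $1$. Therefore $Kp_i^n\to Kp_i$ and
$Ku^n\to Ku$ in $L^2_{loc}$.

\begin{lem}\label{lem:dc}
In the sense of distributions on $(0,\infty)\times\R$, we have
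$p_i^nm_i^n\to p_im_i$ for each $i$, and $\kappa(u^n)^2\to\kappa u^2$.
\end{lem}

\begin{proof}
We treat $(p_i^n,m_i^n)$ and drop the index $i$; the same argument applies
to $(u^n,\kappa u^n)$. Let $\phi\in C_c^\infty((0,\infty)\times\R)$, and let
$F^n,h^n$ be associated with $p^n,w^n,g^n$ as in Lemma~\ref{lem:id}. The
equation $\partial_tp=A^*w+g$ is linear, so \eqref{eq:id} applies to the
difference of two terms of the sequence:
\begin{multline*}
\iint\phi\,(p^n-p^{n'})(w^n-w^{n'})\\
=\iint(F^n-F^{n'})\Big(-\partial_x\phi\,(w^n-w^{n'})
+\tfrac12\partial_t\phi\,(F^n-F^{n'})+\phi\,(h^n-h^{n'})\Big).
\end{multline*}
The right-hand side tends to $0$ as $n,n'\to\infty$, because $F^n$ converges
in $L^2_{loc}$ and the second factor is bounded in $L^2$. Let $I$ be a limit
point of the bounded sequence $\iint\phi\,p^nw^n$. Along the corresponding
subsequence, expand the left-hand side and let first $n'$, then $n$, tend to
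infinity. This gives $2I-2\iint\phi\,pm=0$. Hence
$\iint\phi\,p^nw^n\to\iint\phi\,pm$. Finally, by \eqref{eq:w},
\[
\iint\phi\,p^n(m^n-w^n)
=\e_n\iint\Big(\tfrac12\partial_t\phi\,(p^n)^2+\phi\,p^ng^n\Big)\to0 .
\qedhere
\]
\end{proof}

\subsection{Calibration forces strong convergence}

\begin{prop}\label{prop:key}
Almost everywhere, $\ell u=\sum_i\lambda_ip_i$ and
$m_i=\kappa\,\Theta_i(p)$. Moreover,
$u^n\,(1/\ell^n-1/\ell)\to0$ in $L^2_{loc}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:dc},
$\kappa(u^n-u)^2=\kappa(u^n)^2-2\kappa u^nu+\kappa u^2\to0$ in
distributions. So $u^n\to u$ in $L^2_{loc}$. We may thus pass to the weak
limit in both identities $\ell^nu^n=\sum_i\lambda_ip_i^n$ and
$\sum_im_i^n=\kappa u^n$, which gives
\begin{equation}\label{eq:sums}
\ell u=\sum_i\lambda_ip_i,\qquad\sum_im_i=\kappa u .
\end{equation}
Next, since $\ell^nm_i^n=\kappa\lambda_ip_i^n$, Lemma~\ref{lem:dc} shows
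that, in distributions,
\begin{equation}\label{eq:square}
\frac{\ell^n}{\kappa\lambda_i}(m_i^n-m_i)^2
=p_i^nm_i^n-2p_i^nm_i+\frac{\ell^n}{\kappa\lambda_i}m_i^2
\ \longrightarrow\
\frac{m_i}{\kappa\lambda_i}\,(\ell m_i-\kappa\lambda_ip_i).
\end{equation}
The limit is therefore nonnegative. The inequalities
$0\le p^n_i\le Cm^n_i$ pass to the weak limit, so $p_i=0$ where $m_i=0$.
Consequently
\[
\ell m_i-\kappa\lambda_ip_i\ge0\quad\text{a.e., for every }i .
\]
This is the harmonic mean bound. By \eqref{eq:sums}, these $d$ nonnegative
functions add up to $\ell\kappa u-\kappa\ell u=0$. So each of them vanishes,
and $m_i=\kappa\lambda_ip_i/\ell=\kappa\,\Theta_i(p)$.

The limit in \eqref{eq:square} is thus zero, and $m_i^n\to m_i$ in
$L^2_{loc}$. It follows that
\[
\frac{u^n}{\ell^n}=\sum_i\frac{m_i^n}{\kappa\lambda_i}\ \longrightarrow\
\sum_i\frac{m_i}{\kappa\lambda_i}=\frac u\ell\qquad\text{in }L^2_{loc}.
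\]
As $u^n/\ell\to u/\ell$ in $L^2_{loc}$ too, the last claim follows.
\end{proof}

\subsection{Identification of the limit}

The first identity of Proposition~\ref{prop:key} says that
$\ell(t,X_t)=\E[f^2(Y_t)\mid X_t]$ a.s.\ for a.e.\ $t$. The second one gives
\eqref{eq:FP}, by taking the weak limit in the first equation of
\eqref{eq:w}. It remains to check the dynamics and the marginals.

Let $\cL$ be defined as $\cL^\e$, with $\ell$ and $A$ in place of $\ell^\e$
and $A_\e$. Let $\phi(\cdot,i)\in C_c^\infty((-R,R))$ for each $i$. By
\eqref{eq:Ae} and Proposition~\ref{prop:key},
\[
\E\int_0^T|\cL^n\phi-\cL\phi|(t,Z_t^n)\,dt\le
C\|A_{\e_n}\phi-A\phi\|_\infty
+C\int_0^T\!\!\int_{-R}^Ru^n\Big|\frac1{\ell^n}-\frac1\ell\Big|\,dx\,dt\to0 ,
\]
since the times $t\le\delta$ contribute at most $C\delta$ to the last
integral. We also claim that, for every Borel $\psi\in L^2(Q_T\times\Y)$,
\[
\E\int_0^T|\psi(t,Z^n_t)-\psi(t,Z_t)|\,dt\to0 .
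\]
For continuous $\psi$ with compact support this follows from \eqref{eq:as}.
The general case follows by density, as in Krylov's treatment of measurable
coefficients \cite[Section 2.6]{Krylov}: by Lemma~\ref{lem:L2} and the
Cauchy--Schwarz inequality, the expression is at most $C\|\psi\|_{L^2}$ for
all $n$. We apply the claim to $\psi=\cL\phi$, which is bounded and vanishes
for $|x|\ge R$. Together with \eqref{eq:as}, this shows that for every $t$,
\[
\phi(Z^n_t)-\int_0^t\cL^n\phi(s,Z^n_s)\,ds\ \longrightarrow\
M_t^\phi:=\phi(Z_t)-\int_0^t\cL\phi(s,Z_s)\,ds\qquad\text{in }L^1(\P).
\]
The processes on the left are martingales. Testing their increments against
bounded continuous functions of finitely many past values of $Z^n$, we find
that $M^\phi$ is a martingale for the filtration of $Z$, and hence for its
usual augmentation.

Since $X$ is continuous, localization allows the choices
$\phi(x,i)=1_{\{i=j\}}$, $x$ and $x^2$. The first gives the required jump
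rates for $Y$. With $b_t=f^2(Y_t)\,(\kappa/\ell)(t,X_t)$, the other two show
that $N_t=X_t-X_0+\beta\int_0^tb_s\,ds$ is a continuous local martingale
with bracket $2\int_0^tb_s\,ds$. By L\'evy's characterization,
$W=\int_0^\cdot(2b_s)^{-1/2}dN_s$ is a Brownian motion, and \eqref{eq:X}
holds.

Finally, run the whole construction with a single regime and the initial law
$\mu(\cdot\times\Y)$, along a subsequence of $(\e_n)$. It produces a weak
solution $X^D$ to \eqref{eq:D}. By \eqref{eq:u} and uniqueness in
Lemma~\ref{lem:ode}, the approximating densities are again $u^n$. So by
\eqref{eq:as}, for every $t$, the laws of $X_t$ and $X_t^D$ are both the
weak limit of $u^n(t,x)\,dx$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\appendix
\section{About Condition (C)}\label{app}

On the way to their main theorem, Jourdain and Zhou solve \eqref{eq:FP} in a
variational sense \cite[Theorem 4.3]{JZ}, under the following condition. We
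show that their Sobolev regularity can be recovered afterwards. Here
$(e_k)$ is the canonical basis of $\R^d$.

\begin{condC}
There is a symmetric positive definite matrix $\Gamma$ such that, for each
$k\in\Y$, the matrix
$\Gamma^{(k)}_{ij}=\frac{\lambda_i+\lambda_j}2
(\Gamma_{ij}+\Gamma_{kk}-\Gamma_{ik}-\Gamma_{jk})$
is positive definite on $e_k^\perp$.
\end{condC}

\begin{prop}
Assume (C), and let $\sigma$ be Lipschitz in $x$ uniformly in $t$. Then for
$0<s<T$, the densities of Theorem~\ref{thm:main} belong to
$L^2(s,T;H^1(\R))\cap C([s,T];L^2(\R))$ and satisfy \eqref{eq:FP} in
$L^2(s,T;H^{-1}(\R))$. Their sum is positive, and
$p_i(t,x)\,dx\to\mu(dx\times\{i\})$ weakly as $t\to0$.
\end{prop}

\begin{proof}
We may again take $r=0$. The first computation is essentially that of
\cite[Section 3.1]{JZ}. For $\rho\in\R_+^d\setminus\{0\}$, put
$\theta_k=\lambda_k\rho_k/\sum_j\lambda_j\rho_j$ and
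$\bar\lambda=\sum_j\lambda_j\rho_j/\sum_j\rho_j$. If $\sum_i\xi_i=0$, then
$\Theta'(\rho)\xi=\bar\lambda^{-1}\sum_{j,k}\theta_k\lambda_j\xi_j(e_j-e_k)$
and $\xi=\sum_i\xi_i(e_i-e_k)$ for each $k$. Therefore
\[
\Gamma\xi\cdot\Theta'(\rho)\xi
=\bar\lambda^{-1}\sum_k\theta_k\,\xi\cdot\Gamma^{(k)}\xi\ge c|\xi|^2 ,
\]
because the $k$-th row and column of $\Gamma^{(k)}$ vanish and
$|\xi|^2\le d\sum_{i\ne k}\xi_i^2$. Since $\Theta'$ is bounded, Young's
inequality and integration along a segment give, for $\rho,\rho'\in\R^d_+$,
\begin{equation}\label{eq:mono}
\Gamma(\rho-\rho')\cdot\big(\Theta(\rho)-\Theta(\rho')\big)
\ge c|\rho-\rho'|^2-C\Big(\sum_i(\rho_i-\rho_i')\Big)^2 .
\end{equation}

Let $m=\kappa\Theta(p)$, $g_i=\sum_jq_{ji}p_j$, $F=Kp$ and
$h=\beta m+(1-\beta)Km+Kg$. As in Lemma~\ref{lem:id},
$\partial_tF=\partial_xm-m+h$. We use the Lions--Magenes lemma
\cite[Chapter III, Lemma 1.2]{Temam}: if $G\in L^2(s,T;H^1)$ and
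$\partial_tG\in L^2(s,T;H^{-1})$, then $G\in C([s,T];L^2)$ and
$\frac d{dt}\|G\|^2=2\langle\partial_tG,G\rangle$. Here and below,
$\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\R)^d$ or $L^2(\R)$. With
$D_z\psi=\psi(\cdot+z)-\psi$, the lemma gives
\[
\frac12\frac d{dt}(\Gamma D_zF,D_zF)
=-(\Gamma D_zp,D_zm)+(\Gamma D_zF,D_zh).
\]
Now $\|D_zK\psi\|\le|z|\,\|\psi\|$ for every $\psi$, and
$\|D_zm-\kappa D_z\Theta(p)\|\le C|z|\,\|p\|$. In particular
$\|D_zh\|\le C(\|D_zp\|+|z|\,\|p\|)$. By \eqref{eq:mono} and Young's
inequality,
\[
\frac d{dt}(\Gamma D_zF,D_zF)+c\|D_zp\|^2\le C\|D_zu\|^2+Cz^2\|p\|^2 .
\]
Multiplying by $t$ and integrating, we get
\[
\int_0^Tt\,\|D_zp\|^2dt\le C\int_0^Tt\,\|D_zu\|^2dt+Cz^2 .
\]
The same computation for the scalar equation $\partial_tu=A^*(\kappa u)$
gives $\int_0^Tt\,\|D_zu\|^2dt\le Cz^2$. Hence $p$ belongs to
$L^2(s,T;H^1)$, and so does $m$. By \eqref{eq:FP},
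$\partial_tp\in L^2(s,T;H^{-1})$, so $p\in C([s,T];L^2)$.

The law of $Z_t$ is weakly continuous in $t$. It therefore has the density
$p(t)$ for every $t>0$, and it tends to $\mu$ as $t\to0$. Lastly, $u$ is a
nonnegative weak solution of
$\partial_tu=\partial_x(\kappa\partial_xu+(\partial_x\kappa+\beta\kappa)u)$,
a uniformly parabolic equation with bounded coefficients. By the parabolic
Harnack inequality \cite{AS}, such a solution is continuous and, if it
vanishes at one point, vanishes at all earlier times. As $u(t)$ has mass
one, $u>0$.
\end{proof}

\end{document}
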